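\documentclass[11pt,oneside,notitlepage]{book}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
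\newcommand{\tGL}{\widetilde{\GL}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newenvironment{abstract}
{\begin{center}\small\bfseries Abstract\end{center}\begin{quote}\small}{\end{quote}}

\title{\textbf{A short proof of the fundamental lemma for the orthogonal Gan--Gross--Prasad model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\begin{abstract}
In this paper, we give a simpler proof of the unit fundamental lemma of Mao and Wan for $\SO(2n+1)\times\SO(2n)$, under the same hypotheses. We show that both sides have two elementary symmetries, bound the dimension of the space of all functions with these symmetries, and compare the two sides on split elements. The exceptional representation enters only through its spherical Shalika function.
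\end{abstract}

{\let\clearpage\relax\tableofcontents}

\mainmatter

\chapter{Introduction}

\section{The fundamental lemma for Gan--Gross--Prasad periods}

The conjectures of Gross--Prasad \cite{GP} and Gan--Gross--Prasad \cite{GGP} relate periods of cusp forms on classical groups to central Rankin--Selberg $L$-values. To study them by comparing two relative trace formulas, one needs a fundamental lemma: an identity between the orbital integrals of the unramified test data on the two sides.

\subsection*{The unitary case}
Here the comparison is due to Jacquet and Rallis \cite{JR}. Two proofs of its fundamental lemma are relevant to us.
\begin{itemize}
\item Yun \cite{Yun} wrote both sides as counts of submodules of a finite module and compared them geometrically in positive characteristic. Gordon's appendix carries the result to $p$-adic fields with $p$ large.
\item Beuzart-Plessis \cite{BP} gave a local proof by induction on the rank, in the spirit of Jacquet \cite{Jac}. It combines W.~Zhang's theorem that transfer commutes with a partial Fourier transform \cite{Zhang} with an uncertainty principle for $\SL_2$.
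\end{itemize}

\subsection*{The orthogonal case}
Mao and Wan \cite{MW} recently constructed a comparison for $\SO(2n+1)\times\SO(2n)$ and proved its unit fundamental lemma. Theirs is the only earlier proof that we know. It adapts the induction of \cite{BP}, which now has to alternate between an even and an odd Lie algebra model. The odd model has no evident Fourier transform. Mao and Wan obtain one from a Heisenberg quotient of the exceptional representation, using Kaplan's theorem on its Jacquet modules, the Stone--von Neumann theorem and an explicit model of the exceptional representation of $\tGL_2$. We show that the odd model and the induction can both be avoided.

\section{The two orbital integrals}\label{sec:statement}

\subsection*{The setting}
Let $F$ be a nonarchimedean local field of characteristic zero with ring of integers $\cO$ and residue field $\Fq$, where $q$ is odd and $q>3$. Let $\psi$ be an additive character of conductor $\cO$. Put $E=F^n$. For a matrix $A$, a column $v$ and a row $r$ put
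\[B=A+vr-I,\qquad C_v=[v,Av,\dots,A^{n-1}v].\]
One calls $z=(A,v,r)$ \emph{regular} if $A$, $B$ and $(rA^{i+j}v)_{0\le i,j<n}$ are invertible. The formula $Q_0(A^iv,A^jv)=rA^{i+j}v$ then defines a nondegenerate symmetric form on $E$. We have $r=Q_0(v,\cdot)$, and $A$ and $B$ are selfadjoint. Give $W_z=E\oplus E$ the form $\diag(Q_0A,-Q_0B)$, and let
\[g_z=\begin{pmatrix}2A-I&-2B&2v\\-2A&I+2B&-2v\\-2rA&2rB&1-2rv\end{pmatrix}\]
act on $W_z\oplus Fe$. The orthogonal orbital integral is
\[I^\circ(z)=\#\{\text{selfdual lattices }L\subset W_z:\ g_z(L\oplus\cO e)=L\oplus\cO e\}.\]

The linear basic data of \cite{MW} are $\one_{\GL_{2n}(\cO)}$, the two spherical exceptional vectors, and $\one_{\cO^{2n}}$. They are fixed by $\GL_{2n}(\cO)$, and $\one_{\cO^{2n}}$ is its own partial Fourier transform. So the definition of the normalized linear orbital integral reads
\begin{equation}\label{eq:J}
J^\circ(z)=\int_{\GL_n(F)}\frac{\epsilon(A,h)\,\epsilon(B,h)}{\epsilon(A,C_v)\,\epsilon(B,C_v)}\,\cW^+(A^h)\,\cW^-(B^h)\,\one_{\cO^n}(h^{-1}v)\,\one_{\cO^{1\times n}}(rh)\,dh .
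\end{equation}
Here $A^h=h^{-1}Ah$ and $\vol\GL_n(\cO)=1$. The metaplectic sign $\epsilon$ and the spherical Shalika coefficients $\cW^\pm$ are recalled in Chapter~\ref{ch:notation}.

\subsection*{Main result}
\begin{theorem}[Mao--Wan]\label{thm:FL}
For every regular $z$ one has $J^\circ(z)=I^\circ(z)$.
\end{theorem}

\section{Outline of the proof}

In Chapter~\ref{ch:lie} we factor each side into two Lie algebra orbital integrals. One factor is cut out by $A$ and the other by $B$, and as a result \emph{both} belong to the even model of \cite{MW}. The orbits of that model are rational functions $\phi=Tg(T)/P(T)$, where $P$ is a characteristic polynomial. We have to compare two functions $I(\phi)$ and $J(\phi)$, and the second is a sum $\sum_\lambda J_\lambda$ over even Smith types $\lambda$.

In Chapter~\ref{ch:FL} we check that $I$ and all the $J_\lambda$ have two symmetries.
\begin{itemize}
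\item They are invariant under $\phi\mapsto\phi/(1+c\phi)$, which is a rank one perturbation of the matrix.
\item For fixed $P$, their Fourier transforms in the residues of $\phi/T$ satisfy a functional equation under $t\mapsto-1/t$. For $J_\lambda$ this is a change of summation variable. For $I$ it is reciprocity of Gauss sums.
\end{itemize}
The new ingredient is a rigidity theorem (Theorem~\ref{thm:rigid}): the space of all functions with these symmetries has dimension at most the number of types $\lambda$. Thus it suffices to test $I=J$ against that many independent linear forms. We integrate over all $g$ with $P$ fixed and split. By the Iwasawa decomposition, both sides then give the same inverse Vandermonde determinant.

The rigidity theorem is proved in Chapter~\ref{ch:rigid}. Its proof concerns polynomials in one variable and involves no covering group. Appendix~\ref{app} evaluates a constant term of the spherical coefficient by row and column operations.

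Apart from textbook facts, we quote only \ref{G1}--\ref{G2}, \ref{C1}--\ref{C6} and \ref{S} below, all of which are also used in \cite{MW}. No statement proved in \cite{MW} is assumed. We do not need the odd model, the unit descents, the Heisenberg quotient, representations of $\mathrm{Mp}_2$, the Kloosterman kernel and its estimates, or local constancy in the matrix variable. Like \cite{MW}, we treat only regular orbits and the unit element.

\section{Acknowledgement of sources}

The even model, the twisted conjugation $\T_h$, Lemma~\ref{lem:B}, and the idea of splitting along the residual spectrum before taking a Cayley transform come from \cite{MW}. Working in a finite quotient module follows \cite{Yun}. Our functional equation is a form of the Fourier compatibility of \cite{Zhang,MW}, restricted to the basic functions. Lemma~\ref{lem:unc}(a) is a version for \'etale algebras of the uncertainty principle used in \cite{BP}; see also \cite[\S8.1]{LZ}. Section~\ref{sec:split} uses Harish-Chandra's descent to a split torus and Satake's triangularity argument \cite{Sat}. Lemma~\ref{lem:constant} computes a Satake transform, and we claim no novelty for it.

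\chapter{Notation and background}\label{ch:notation}

We list here the published results that we use. We then rewrite the integrand of \eqref{eq:J} in terms of weights attached to lattices and prove three rules for these weights (Lemma~\ref{lem:w}).

\section{Lattices, \'etale algebras and Gauss sums}

\paragraph{Lattices.}
Let $\varpi$ be a uniformizer. We extend $\val$ to an algebraic closure of $F$, and a bar denotes reduction modulo $\varpi$. The dual of a lattice $M$ in a quadratic space is $M^\#$. If $M\subset M^\#$, the selfdual lattices containing $M$ correspond to the \emph{Lagrangians} of $M^\#/M$: the submodules equal to their own annihilator for the induced $F/\cO$-valued form.

The \emph{type} of an invertible matrix is the list of its Smith exponents in increasing order. We write $N_n$ for the upper unitriangular group and $\fn_n$ for its Lie algebra. Their integral points have volume one. For an automorphism $Y$ of a finite $\cO$-module $X$, let $\chi(Y|X)=\pm1$ be the quadratic character of $\prod_i\det_{\Fq}(Y|\varpi^iX/\varpi^{i+1}X)$. It is multiplicative in $Y$ and in direct sums.

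\paragraph{\'Etale algebras.}
For a finite \'etale $F$-algebra $K$ we write $\cO_K$ for the maximal order, $\Tr$ for the trace to $F$, $|t|$ for $|\N_{K/F}t|$, and $\Lambda^\vee$ for the trace dual of a lattice. The lattices stable under a given order form finitely many $K^\times$-orbits, since each can be scaled to lie between the conductor and $\cO_K$. For $\vartheta\in K^\times$ put $K'=K[U]/(U^2-\vartheta)$, with norm $\N:K'\to K$. Let $\eta$ be the associated character of $K^\times$, that is, the product of the Hilbert symbols $(\vartheta,\cdot)$ of the field factors.

\paragraph{Gauss sums.}
Let $\gamma(Q)$ be the Weil index of $\psi\circ Q$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $L$ is selfdual for $Q$ and $t$ is an invertible selfadjoint operator, then
\[\int_L\psi(Q(y,ty))\,dy=\gamma(Qt)\,|\det t|^{-1/2}\int_L\psi(-Q(y,t^{-1}y))\,dy .\]
This is \cite[Th\'eor\`eme 2]{Weil} applied to $\one_L$. Taking $t=1$ gives $\gamma(Q)=1$.
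\item\label{G2} The forms $Q_b(y)=\Tr(b\N y)$ on $K'$ satisfy $\gamma(Q_{tb})=\eta(t)\gamma(Q_b)$ for $t,b\in K^\times$ \cite[\S1]{JL}.
\end{enumerate}

\section{The double cover}

Let $\tGL_n(F)$ be the double cover given by the Banks--Levy--Sepanski cocycle $\sigma$, with its section $s$. For \ref{C1}--\ref{C5} see \cite[\S3]{BLS}, \cite[\S0.1]{KP} and \cite[\S\S1--2]{KM}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\sigma(\diag(g_1,g_2),\diag(h_1,h_2))=\sigma(g_1,h_1)\sigma(g_2,h_2)(\det g_1,\det h_2)$. Thus the block embeddings lift to homomorphisms $\tilde g\mapsto\tilde g\oplus1$ and $\tilde h\mapsto1\oplus\tilde h$, and the commutator of these two elements is $(\det g,\det h)$.
\item\label{C2} $s(ugu')=s(u)s(g)s(u')$ for $u,u'\in N_n(F)$. Each unipotent algebraic subgroup has a unique splitting $u\mapsto\tilde u$, and conjugation respects these splittings.
\item\label{C3} $\sigma(d,d')=\prod_{i<j}(d_i,d'_j)$ for diagonal $d,d'$.
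\item\label{C4} Let $w$ be the Weyl representative with subdiagonal entries $1$ and upper right entry $(-1)^{n-1}$. Then $\sigma(d,w)=1$ for diagonal $d$.
\item\label{C5} The cover has a splitting $\kappa$ over $\GL_n(\cO)$, compatible with the block embeddings. It equals $s$ on $N_n(\cO)$, on diagonal matrices and at $w$.
\end{enumerate}
For $h\in\GL_n(F)$ put $\T_h(\tilde C)=(\det C,\det h)\,\tilde h^{-1}\tilde C\tilde h$. This is an automorphism of the cover, and $\T_{hk}=\T_k\T_h$. The sign in \eqref{eq:J} is defined by
\[\T_h(s(C))=\epsilon(C,h)\,s(C^h).\]
By \ref{C3}, for diagonal matrices
\begin{equation}\label{eq:epsdiag}
\epsilon(d,d')=\prod_i(d_i,d_i').
\end{equation}
We also use the commutator formula \cite[Proposition 0.1.5]{KP}, which in this notation reads:
\begin{enumerate}[label=(C\arabic*),start=6]
\item\label{C6} If $\vartheta\in\GL_n(F)$ is regular semisimple and $K=F[\vartheta]$, then $\epsilon(\vartheta,t)=\eta(t)$ for $t\in K^\times$.
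\end{enumerate}

\section{The spherical coefficient and the weight of a lattice}

Let $\theta$ be the unramified exceptional representation of $\tGL_{2n}(F)$, with spherical vector $\xi^\circ$. Let $\ell^\pm$ be the Shalika functionals for $\psi^{\pm1}$, with $\ell^\pm(\xi^\circ)=1$. They transform by a character under the lifts of the matrices $\diag(h,h)$. Put
\[\cB^\pm(\tilde C)=|\det C|^{-(2n-1)/4}\,\ell^\pm(\theta(\tilde C\oplus1)\xi^\circ),\qquad\cW^\pm=\cB^\pm\circ s .\]
The functions $\cB^\pm$ are genuine. Kaplan and M\"ollers \cite[Lemma 4.2]{KM} proved:
\begin{enumerate}[label=(S)]
\item\label{S} $\cW^\pm$ is supported on the integral matrices whose Smith exponents are all even. For $d_1\ge\dots\ge d_n\ge0$ its value at $\diag(\varpi^{2d_1},\dots,\varpi^{2d_n})$ is $q^{\sum_i(i-1)d_i}$.
\end{enumerate}

\begin{lemma}\label{lem:B}
\begin{enumerate}[label=(\alph*)]
\item $\cB^+=\cB^-$, and this function is left and right $\kappa(\GL_n(\cO))$-invariant. From now on we omit the superscripts.
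\item $\cB(\tilde C\oplus1)=\cB(\tilde C)$, each side being formed in its own size.
\item Let $C$ be integral, with subdiagonal entries $1$ and zeros below them. If $\val\det C$ is even, then $\cW(C)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Right invariance is clear. For left invariance we may assume that $\val\det C$ is even. For $k\in\GL_n(\cO)$ the element $\kappa(\diag(k,k))$ fixes $\ell^\pm$, because $\ell^\pm(\xi^\circ)\neq0$. So $\kappa(k)\oplus1$ may be replaced by $1\oplus\kappa(k^{-1})$, which commutes with $\tilde C\oplus1$ and fixes $\xi^\circ$. The Cartan decomposition and \ref{S} now give $\cB^+=\cB^-$, and also (b).

(c) Elimination with the subdiagonal entries as pivots gives $C=udwu'$, where $u,u'\in N_n(\cO)$ and $d=\diag(\det C,1,\dots,1)$. Hence $s(C)=\kappa(u)s(d)\kappa(wu')$, and $\cB(s(d))=1$ by \ref{C3}, (a) and \ref{S}.
\end{proof}

Let $\val\det C$ be even. By (a), the number $\cB_\Lambda(\tilde C)=\cB(\T_h\tilde C)$ depends only on the lattice $\Lambda=h\cO^n$. It vanishes unless $C\Lambda\subset\Lambda$. If $M$ is a $C$-stable lattice with $M/CM$ cyclic, then $\cB_M(\tilde C)=\pm1$, and we define the \emph{weight}
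\[w_C(\Lambda;M)=\cB_\Lambda(\tilde C)/\cB_M(\tilde C).\]
It does not depend on the lift $\tilde C$. Since $\T_{hk}=\T_k\T_h$, it does not depend on the basis of $F^n$ either.

\begin{lemma}\label{lem:w}
\begin{enumerate}[label=(\alph*)]
\item If $M\subset\Lambda$, $YM=M$ and $Y\Lambda=\Lambda$, then $w_{YC}(\Lambda;M)=\chi(Y|\Lambda/M)\,w_C(\Lambda;M)$.
\item $w_{C\oplus1}(\Lambda\oplus\Lambda';M\oplus M')=w_C(\Lambda;M)$.
\item In the situation of \ref{C6}, $w_\vartheta(t\Lambda;M)=\eta(t)\,w_\vartheta(\Lambda;M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a basis in which $M=\cO^n$ and $\Lambda=h\cO^n$ with $h$ diagonal. The equation $\T_h\kappa(Y)=c(Y)\kappa(Y^h)$ defines a quadratic character $c$ of the common stabilizer of $M$ and $\Lambda$. Using the lift $\kappa(Y)\tilde C$ of $YC$ we get $w_{YC}=c(Y)w_C$. By Gaussian elimination, the stabilizer is generated by its diagonal matrices and its elementary unipotent matrices. On the former, $c=\chi(\cdot|\Lambda/M)$ by \eqref{eq:epsdiag}. The latter are squares in the stabilizer, so both characters are trivial on them.

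(b) By \ref{C1}, $\T_{\diag(h,h')}(\tilde C\oplus1)=\T_h\tilde C\oplus1$. Apply Lemma~\ref{lem:B}(b).

(c) We have $\T_{th}\tilde\vartheta=\T_h\T_t\tilde\vartheta=\eta(t)\T_h\tilde\vartheta$.
\end{proof}

\chapter{Reduction to a single Lie model}\label{ch:lie}

In this chapter we state a Lie algebra identity (Theorem~\ref{thm:Lie}) and deduce Theorem~\ref{thm:FL} from it.

\section{The Lie model}

\begin{definition}
A \emph{datum} of size $n$ is a quadruple $\bd=(E,H,S,x)$ of the following kind: $(E,H)$ is a nondegenerate quadratic space of dimension $n$, $S$ is an invertible selfadjoint operator, and $M=\cO[S]x$ is a lattice with $M\subset M^\#$.
\begin{enumerate}[label=(\alph*)]
\item Give $E\oplus E$ the form $\diag(H,-HS)$ and the operator $C(\xi,\zeta)=(S\zeta,\xi)$. Let $I(\bd)$ be the number of $C$-stable selfdual lattices containing $(x,0)$.
\item If $\val\det S$ is even, put $J(\bd)=\sum_{M\subset\Lambda\subset M^\#}w_S(\Lambda;M)$, and let $J_\lambda(\bd)$ be the part of this sum in which $S$ has type $\lambda$ on $\Lambda$. If $\val\det S$ is odd, put $J(\bd)=0$.
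\end{enumerate}
In size $0$ we put $I=J=1$.
\end{definition}

The lattices in (a) contain $M\oplus M$. So $I(\bd)$ is the number of $C$-stable Lagrangians of
\begin{equation}\label{eq:disc}
M^\#/M\ \oplus\ S^{-1}M^\#/M .
\end{equation}
If $\val\det S$ is odd, the determinant of $\diag(H,-HS)$ has odd valuation, and $I(\bd)=0$.

\begin{theorem}\label{thm:Lie}
$I(\bd)=J(\bd)$ for every datum $\bd$.
\end{theorem}

\section{The factorization of $I^\circ$ and $J^\circ$}

Call a regular $z$ \emph{integral} if the characteristic polynomial of $A$ and the numbers $rA^iv$, $i\ge0$, are integral. The next proposition shows that Theorem~\ref{thm:Lie} implies Theorem~\ref{thm:FL}.

\begin{proposition}
If $z$ is not integral, then $I^\circ(z)=J^\circ(z)=0$. If $z$ is integral, there are data $\bd_1,\bd_2$ with $I^\circ(z)=I(\bd_1)I(\bd_2)$ and $J^\circ(z)=J(\bd_1)J(\bd_2)$.
\end{proposition}
\begin{proof}
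\emph{Step 1: integrality.} Let $s_0=\diag(-I,I,1)$. Then $s_0g_z=I-2\sm{I\\I\\r}(A,-B,v)$ is an involution, since $A-B+vr=I$. Hence $g_z^{-1}=s_0g_zs_0$, and
\[\frac{g_z+g_z^{-1}+2}4=\begin{pmatrix}A&0&0\\0&B+I&-v\\0&rB&1-rv\end{pmatrix},\qquad\frac{g_z^{-1}-g_z}4=\begin{pmatrix}0&B&-v\\A&0&0\\rA&0&0\end{pmatrix}.\]
On $W_z$ the bottom rows are, up to sign, the pairings with $(0,v)$ and $(v,0)$. So a selfdual $L$ is counted by $I^\circ(z)$ exactly when $rv\in\cO$, the vectors $(v,0)$ and $(0,v)$ lie in $L$, and $L$ is stable under
\[\diag(A,B+I)\qquad\text{and}\qquad G=\sm{0&B\\A&0}.\]
This forces $z$ to be integral. So does the existence of an $h$ at which the integrand of \eqref{eq:J} is nonzero.

\emph{Step 2: the two data.} Let $z$ be integral and put $M=\cO[A]v$. Then $M\subset M^\#$ for $Q_0$. Also $M=\cO[B]v$, because $B^iv-A^iv$ is an integral combination of $v,\dots,A^{i-1}v$. Consider the finite $\cO[T]$-modules
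\[X_A=A^{-1}M^\#/M\quad(T=A),\qquad X_B=B^{-1}M^\#/M\quad(T=B+I).\]
Since $vr(M^\#)\subset M$, they induce the same action on their common submodule $X=M^\#/M$. Every finite $\cO[T]$-module $Y$ splits as $Y'\oplus Y''$, with $T-1$ invertible on $Y'$ and nilpotent on $Y''$. As $T$ kills $X_A/X$ and $T-1$ kills $X_B/X$, we have
\[X_A''=X'',\qquad X_B'=X'.\]

Let $E_1\subset E$ be the spectral subspace of $A$ for the eigenvalues that are residually different from $1$. Let $E_2\subset E$ be the spectral subspace of $B+I$ for the eigenvalues that are residually equal to $1$. By Hensel's lemma the orthogonal projections onto them lie in $\cO[A]$ and $\cO[B]$ respectively. Let $v_i$ be the projection of $v$ to $E_i$, and put
\[\bd_1=\bigl(E_1,\ Q_0(I-A),\ A(A-I)^{-1},\ v_1\bigr),\qquad\bd_2=\bigl(E_2,\ Q_0(I+B),\ B(B+I)^{-1},\ v_2\bigr).\]
Call the two operators $S_1,S_2$. On $E_1$ the operator $S_1-I=(A-I)^{-1}$ has unit eigenvalues, so $\cO[S_1]=\cO[A]$ there. Likewise $\cO[S_2]=\cO[B]$ on $E_2$. Thus $\bd_i$ is a datum with lattice $M_i=M\cap E_i$ and dual $M^\#\cap E_i$. Moreover $\val\det S_1=\val\det A$ and $\val\det S_2=\val\det B$.

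\emph{Step 3: the orthogonal side.} By Step 1, $I^\circ(z)$ counts the Lagrangians of $X_A\oplus X_B$ that are stable under $T$ and under $G(\xi,\zeta)=((T-1)\zeta,T\xi)$. Since $T$ is selfadjoint and commutes with $G$, the count is the product of the counts for the two orthogonal summands $X_A'\oplus X'$ and $X''\oplus X_B''$.

On the first summand the form is $\diag(Q_0A,Q_0(I-A))$. After exchanging the two coordinates, this is the module \eqref{eq:disc} of $\bd_1$, with $C=(T-1)^{-1}G$ and $C^2-1=(T-1)^{-1}$. On the second summand the form is $\diag(Q_0(I+B),-Q_0B)$. This is the module \eqref{eq:disc} of $\bd_2$, with $C=T^{-1}G$ and $1-C^2=T^{-1}$. In both cases stability under $T$ and $G$ is equivalent to stability under $C$. Hence $I^\circ(z)=I(\bd_1)I(\bd_2)$.

\emph{Step 4: the linear side.} If $\val\det A$ or $\val\det B$ is odd, both $J^\circ(z)$ and $J(\bd_1)J(\bd_2)$ vanish. Otherwise Lemma~\ref{lem:B}(c) applies to $A^{C_v}$ and $B^{C_v}$. It gives $\cB_M(s(A))=\epsilon(A,C_v)$, and similarly for $B$. So \eqref{eq:J} becomes
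\[J^\circ(z)=\sum_{\Lambda}w_A(\Lambda;M)\,w_B(\Lambda;M),\]
where $Y=\Lambda/M$ runs over the $\cO[T]$-submodules of $X$. Giving $Y=Y'\oplus Y''$ is the same as giving the two lattices $\Lambda_i=\Lambda\cap E_i$, which are arbitrary $S_i$-stable lattices between $M_i$ and $M_i^\#$. On $E_1\oplus E_1^\perp$ and $E_2\oplus E_2^\perp$ respectively, we have
\[A=\diag(A-I,A)\diag(S_1,I),\qquad B=\diag(B+I,B)\diag(S_2,I).\]
Lemma~\ref{lem:w}(a),(b) therefore give
\begin{align*}
w_A(\Lambda;M)&=\chi(T-1|Y')\,\chi(T|Y'')\,w_{S_1}(\Lambda_1;M_1),\\
w_B(\Lambda;M)&=\chi(T|Y'')\,\chi(T-1|Y')\,w_{S_2}(\Lambda_2;M_2).
\end{align*}
The signs cancel in the product, and $J^\circ(z)=J(\bd_1)J(\bd_2)$.
\end{proof}

\chapter{The fundamental lemma from rigidity}\label{ch:FL}

We now state the rigidity theorem and use it to prove Theorem~\ref{thm:Lie}. Fix $n\ge1$ and an even integer $m\ge0$. Let $\cP$ be the set of tuples $0\le\lambda_1\le\dots\le\lambda_n$ of even integers with sum $m$. On data of size $n$ with $\val\det S=m$ we have $J=\sum_{\lambda\in\cP}J_\lambda$.

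\section{Admissible functions}

Attach to such a datum the rational function
\[\phi(T)=T\,H(x,(T-S)^{-1}x)=\sum_{k\ge0}H(x,S^kx)\,T^{-k}.\]
It belongs to the set $\cX$ of fractions $Tg/P$, where $g,P\in\cO[T]$ are coprime in $F[T]$, $P$ is monic of degree $n$, $\val P(0)=m$ and $\deg g<n$. Here $P$ is the characteristic polynomial of $S$. Conversely $\phi\in\cX$ determines a datum, unique up to isomorphism: take $E=F[T]/(P)$, $S=T$, $x=1$, and read off $H$ from the expansion. Coprimality expresses that $H$ is nondegenerate. Thus $I$ and $J_\lambda$ are functions on $\cX$.

\paragraph{Moves.} For $c\in\cO$ with $1+c\phi(\infty)\in\cO^\times$, the \emph{move} with parameter $c$ replaces $\phi$ by
\begin{equation}\label{eq:move}
\phi^*=\frac{\phi}{1+c\phi}\in\cX,\qquad\text{with denominator}\qquad P^*=\frac{P\,(1+c\phi)}{1+c\phi(\infty)}.
\end{equation}

\paragraph{Fibres.} Let $P$ be separable, let $K=F[T]/(P)$, and let $\vartheta$ be the class of $T$. The data with polynomial $P$ are $(K,\Tr(a\xi\xi'),\vartheta,1)$ with $a\in K^\times\cap\cO[\vartheta]^\vee$. Their rational functions are
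\[\phi_a(T)=\Tr\frac{aT}{T-\vartheta},\]
a notation that we use for all $a\in K$. For a function $D$ on $\cX$ put $D_P(a)=D(\phi_a)$, extended by zero to all of $K^\times$.

\begin{definition}
A function $\varphi$ on $K^\times$ is \emph{reciprocal} if it is invariant under an open subgroup of $K^\times$, is integrable for the additive measure, and its Fourier transform $\hat\varphi(t)=\int\varphi(a)\psi(\Tr ta)\,da$ satisfies
\begin{equation}\label{eq:FE}
\hat\varphi(t)=\eta(t)\,|t|^{-1}\,\hat\varphi(-1/t)\qquad(t\in K^\times).
\end{equation}
A function $D:\cX\to\C$ is \emph{admissible} if it is invariant under all moves and $D_P$ is reciprocal for all separable $P$. Let $\cV$ be the space of admissible functions.
\end{definition}

\begin{theorem}[Rigidity]\label{thm:rigid}
$\dim\cV\le\#\cP$.
\end{theorem}

The proof is given in Chapter~\ref{ch:rigid}.

\section{Both sides are admissible}

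\begin{proposition}\label{prop:adm}
The functions $I$ and $J_\lambda$, $\lambda\in\cP$, lie in $\cV$.
\end{proposition}
\begin{proof}
\emph{Moves.} Put $r=H(x,\cdot)$ and $k=1+c\,xr$. The operator $k$ is selfadjoint, and $k^{-1}=1-c(1+c\,rx)^{-1}xr$. Thus $k^{\pm1}-1$ maps $M^\#$ into $\cO x$. Consider
\[H^*=Hk,\qquad S^*=k^{-1}S,\qquad x^*=k^{-1}x=(1+c\,rx)^{-1}x .\]
The vector $S^{*i}x-S^ix$ is an integral combination of $x,\dots,S^{i-1}x$. So this is a datum with the same lattices $M$ and $M^\#$, and its rational function is $T\,r(Tk-S)^{-1}x=\phi/(1+c\phi)$. Since $k$ acts trivially on $M^\#/M$, Lemma~\ref{lem:w}(a) shows that every $\Lambda$ between $M$ and $M^\#$ keeps its weight. It also keeps its type. Finally $H^*S^*=HS$, and the module \eqref{eq:disc}, its form and the operator $C$ on it are all unchanged.

\emph{The linear side is reciprocal.} Let $w(\Lambda)=w_\vartheta(\Lambda;\cO[\vartheta])$ if $\vartheta$ has type $\lambda$ on $\Lambda$, and $w(\Lambda)=0$ otherwise. Then
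\begin{equation}\label{eq:Jfibre}
(J_\lambda)_P(a)=\sum_{\Lambda\ni1}w(\Lambda)\,\one_{\Lambda^\vee}(a).
\end{equation}
This is invariant under $\cO[\vartheta]^\times$. It is integrable: the $\vartheta$-stable lattices form finitely many classes $\{y^{-1}\Lambda_0\}$, and each class contributes a multiple of $\int_{\Lambda_0}|y|\,d^\times y<\infty$ to $\sum_{\Lambda\ni1}\vol\Lambda^\vee$. The Fourier transform at $t$ is
\[\sum_{\Lambda\ni1,t}w(\Lambda)\vol\Lambda^\vee .\]
Substituting $\Lambda=t\Lambda'$ and using Lemma~\ref{lem:w}(c) gives \eqref{eq:FE}.

\emph{The orthogonal side is reciprocal.} Identify $K\oplus K$ with $K'$ by $(\xi,\zeta)\mapsto\xi+\zeta U$. The operator $C$ becomes $U$, and the form becomes the form $Q_a$ of \ref{G2}. Let $\Omega$ be the set of pairs $(L,b)$ with $b\in K^\times$ and $L$ a $U$-stable lattice that is selfdual for $Q_b$. Then $I_P(a)$ counts the pairs $(L,a)\in\Omega$ with $1\in L$, and it is invariant under $\cO[\vartheta]^\times$.

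The group $K'^\times$ acts on $\Omega$ by $(L,b)y=(y^{-1}L,b\N y)$, with finitely many orbits. Indeed, there are finitely many classes of $L$. For a given $L$, the possible $b$ form at most one coset of the compact open group $\{y\in K^\times:yL=L\}$, and this group acts on $b$ through its squares.

The stabilizer of $(L,b)$ is a compact open subgroup $\Gamma$ of $\ker\N$. Its orbit contributes
\[\#\{y\in(L\cap K'^\times)/\Gamma:\ b\N y=a\}\]
to $I_P(a)$. The homomorphism $\N:K'^\times/\Gamma\to K^\times$ is a local isomorphism and $|y|=|\N y|$. Hence this contribution is integrable, and its Fourier transform is a constant multiple of $\int_L\psi(Q_{tb}(y))\,dy$. This integral satisfies \eqref{eq:FE} by \ref{G1} and \ref{G2}, since the determinant of $t$ on $K'$ has absolute value $|t|^2$.
\end{proof}

\section{The split fibres}\label{sec:split}

For each $\mu\in\cP$ choose $y_i\in\cO$ such that the squares $y_i^2$ are distinct and $\val y_i^2=\mu_i$. Put $S_\mu=\diag(y_i^2)$, and let $P$ be its characteristic polynomial. Then $K=F^n$, $\vartheta=S_\mu$ and $\eta=1$. Give $\cO^n$ volume one, and define a linear form on $\cV$ by
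\[\ell_\mu(D)=(1-q^{-1})^n\prod_{i<j}|y_i^2-y_j^2|\int_KD_P(a)\,da .\]
Let $\cW_\lambda$ be the restriction of $\cW$ to the matrices of type $\lambda$, extended by zero.

\begin{proposition}\label{prop:split}
$\ell_\mu(I)=1$, and $\ell_\mu(J_\lambda)=\int_{\fn_n(F)}\cW_\lambda(S_\mu+X)\,dX$.
\end{proposition}
\begin{proof}
Give $K\oplus K$ the quadratic form $\Tr(\xi\zeta)$, and let $t\in K^\times$ act by $(t,t^{-1})$. Both functions have the shape
\[D_P(a)=\sum_Lc(L)\,\one_L(1,a),\]
where $L$ runs over the selfdual lattices and $c$ is $K^\times$-invariant. For $J_\lambda$ this is \eqref{eq:Jfibre}, with $c(\Lambda\oplus\Lambda^\vee)=w(\Lambda)$ and $c=0$ on all other lattices. For $I$, identify $K'$ with $K\times K$ by $U\mapsto(y,-y)$, where $y=(y_i)$. Multiplication by $(1,a)$ carries $Q_a$ to $Q_1$, so $c$ is the indicator function of the $U$-stable lattices.

Let $\Gamma=(\varpi^\Z)^n$, which acts freely on lattices, and give $\cO_K^\times$ volume one. Averaging over $\cO_K^\times$ and unfolding $\Gamma$, we find
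\[\int_KD_P(a)\,da=\sum_{L\bmod\Gamma}c(L)\int_K\int_{K^\times}\one_L(t,a/t)\,d^\times t\,da=(1-q^{-1})^{-n}\sum_{L\bmod\Gamma}c(L),\]
because selfdual lattices have volume one. To evaluate the last sum, recall the following fact. Let $N$ be the standard maximal unipotent subgroup of a split group, and let $Y$ be a regular diagonal element of the Lie algebra. Then $u\mapsto u^{-1}Yu-Y$ is a bijection from $N(F)$ onto its Lie algebra, with constant Jacobian $\prod_{\alpha>0}|\alpha(Y)|$.

\emph{Orthogonal side.} The split group $\SO_{2n}(F)$ is transitive on selfdual lattices, as $q$ is odd. By the Iwasawa decomposition, their classes modulo $\Gamma$ are indexed by $u\in N(F)/N(\cO)$. The class of $u$ is $U$-stable when $u^{-1}Uu$ is integral. The positive roots take the values $y_i\pm y_j$ on $U$, so the sum is $\prod_{i<j}|y_i^2-y_j^2|^{-1}$.

\emph{Linear side.} Write $S=S_\mu$. By \eqref{eq:epsdiag} and \ref{C2}, $\T_hs(S)=s(S^h)$ for every upper triangular $h$. The elements $\prod_{i>j}(\vartheta-y_i^2)$, $1\le j\le n$, form a basis of $M=\cO[\vartheta]$. They are the columns of an upper triangular matrix $h$, and $S^h$ is $S$ plus a superdiagonal of ones. Applying Lemma~\ref{lem:contract} $n-1$ times gives $\cB_M(s(S))=\cW(S^h)=1$. Hence $w(u\cO^n)=\cW_\lambda(u^{-1}Su)$ for $u\in N_n(F)$. The lattices $u\cO^n$ represent the classes modulo $\Gamma$, and the same change of variables finishes the proof.
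\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Order types lexicographically. We claim that the matrix $(\ell_\mu(J_\lambda))$ is triangular with nonzero diagonal. Let $S_\mu+X$ be integral, with $X\in\fn_n(F)$. If it lies in $S_\mu N_n(\cO)$, it has type $\mu$ and $\cW(S_\mu+X)=\cW(S_\mu)>0$, by \eqref{eq:Wdiag}. Otherwise let $i$ be the first index for which the rows $i,\dots,n$ contain an entry of valuation less than $\mu_i$. Clearing the earlier rows by column operations shows that the type begins with $\mu_1,\dots,\mu_{i-1}$ and continues with a number less than $\mu_i$. This proves the claim.

By Proposition~\ref{prop:adm}, the map $(\ell_\mu)_\mu:\cV\to\C^{\cP}$ is therefore surjective. By Theorem~\ref{thm:rigid} it is injective. Proposition~\ref{prop:split} and Lemma~\ref{lem:constant} give
\[\ell_\mu(J)=\int_{\fn_n(F)}\cW(S_\mu+X)\,dX=1=\ell_\mu(I)\]
for all $\mu$. Hence $I=J$.
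\end{proof}

\chapter{Proof of the rigidity theorem}\label{ch:rigid}

We show that a nonzero admissible function cannot vanish at all of $\#\cP$ points chosen in advance. The functional equation lets us change $a$ without leaving the support, and the moves let us change $P$.

\section{The uncertainty principle}

For a reciprocal function $\varphi$ let $\supp\varphi=\{a\in K^\times:\varphi(a)\ne0\}$, and define an $\cO$-module
\[\fo(\varphi)=\{\tau\in K:\ \Tr(\tau a)\in\cO\text{ for all }a\in\supp\varphi\}.\]
If $e$ is an idempotent, to \emph{rescale} $a$ on $e$ is to replace it by $u^2ea+(1-e)a$ with $u\in\cO^\times$.

\begin{lemma}\label{lem:unc}
Let $\varphi\ne0$ be reciprocal.
\begin{enumerate}[label=(\alph*)]
\item $\fo(\varphi)\subset\cO_K$.
\item Let $e\in\fo(\varphi)$ be a nonzero idempotent. Then $\supp\varphi$ is stable under rescaling on $e$. For $a\in K^\times$, the slice $b\mapsto\varphi(b+(1-e)a)$ is a reciprocal function for the algebra $eK$.
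\item If $\cO_K\subset\fo(\varphi)$, then $\eta$ is trivial on $\cO_K^\times$, and $\supp\varphi$ contains every generator of the $\cO_K$-module $\cO_K^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Phi(x,y)=\eta(y)|y|^{-1}\hat\varphi(x/y)$ is continuous on $K\times K^\times$, so it is defined almost everywhere on $K^2$. It is invariant under $(x,y)\mapsto(x+\tau y,y)$ for $\tau\in\fo(\varphi)$. By \eqref{eq:FE} it is invariant under $(x,y)\mapsto(-y,x)$.

(a) Suppose that $\tau\in\fo(\varphi)$ is not integral. Put $\gamma=\sm{0&-1\\1&\tau}$ and $(x_k,y_k)=\gamma^{k!}(x,y)$. In a field factor where $\tau$ is integral, $\gamma$ lies in a profinite group, so $y_k\to y$. In the other factors $\gamma$ has one expanding and one contracting eigenvalue, so $y_k\to\infty$ unless $(x,y)$ lies on the contracting line. For almost all $(x,y)$ we obtain
\[|\Phi(x,y)|=|\Phi(x_k,y_k)|\le\|\varphi\|_{L^1}\,|y_k|^{-1}\longrightarrow0 .\]
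Hence $\varphi=0$, a contradiction.

(b) The upper and lower unipotent matrices with off-diagonal entry in $\cO e$ fix $\Phi$. They generate $\SL_2(\cO)$, acting on the factor $(eK)^2$ alone. Write $t=(t_1,t_2)\in eK\times(1-e)K$. The diagonal elements and the Weyl element give
\[\hat\varphi(u^2t_1,t_2)=\pm\hat\varphi(t_1,t_2),\qquad\hat\varphi(t_1,t_2)=\eta(t_1)|t_1|^{-1}\hat\varphi(-1/t_1,t_2),\]
with a sign depending only on $u$. The first identity proves the claim about the support. The slice does not change when $(1-e)a$ varies in a small compact open set $V$, so it is integrable. Multiplying $\varphi$ by $\one_V$ amounts to a convolution in $t_2$. This preserves the second identity and turns it into \eqref{eq:FE} for the slice.

(c) By (b) we can change one coordinate at a time, so we may assume that $K$ is a field. Let $\varpi_K$ be a uniformizer and $q_K=|\varpi_K|^{-1}$. Now $\hat\varphi$ is a constant $c$ on $\cO_K$, and by \eqref{eq:FE} it equals $c\,\eta(t)|t|^{-1}$ for $|t|\ge1$. So $c\ne0$, and $\eta$ is trivial on units. If $a$ generates $\cO_K^\vee$, the character $t\mapsto\psi(\Tr ta)$ has conductor $\cO_K$. In the inversion formula at $a$, only $\cO_K$ and the shell $|t|=q_K$ contribute. Thus $\varphi(a)$ is a positive multiple of $c\,(1-\eta(\varpi_K)q_K^{-1})\neq0$.
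\end{proof}

\section{The Newton polygon}

Fix an admissible $D\ne0$. Let $Z$ be the set of separable $P$ with $D_P\ne0$. For a given $\phi=Tg/P$, the polynomial $P^*$ of \eqref{eq:move} is separable for all but finitely many $c$. Indeed, a multiple root of $P+cTg$ is a root of the nonzero Wronskian of $P$ and $Tg$, and each such root determines at most one $c$. In particular $Z$ is not empty. Whenever we prescribe only a congruence class for $c$, we choose $c$ so that $P^*$ is separable.

For $j\ge-1$ let $e_{>j}\in K$ be the idempotent belonging to the roots of $P$ of valuation greater than $j$. Put $e_{\le j}=1-e_{>j}$ and $e_j=e_{>j-1}-e_{>j}$. Note that $e_{>-1}=1$ lies in $\fo(D_P)$, and that $\Tr(a)=\phi_a(\infty)$.

\begin{lemma}\label{lem:rescale}
Suppose that $e_{>i}\in\fo(D_P)$ for $-1\le i<j$. Then any $a\in\supp D_P$ can be rescaled on $e_{>j-1},e_{j-1},\dots,e_0$ so that $1+\Tr(e_{>i}a)$ is a unit for $-1\le i<j$.
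\end{lemma}
\begin{proof}
Treat the idempotents in the order listed. At each stage we have a unit $\alpha$, initially $1$, and some $\nu\in\cO$, and we need $\alpha+u^2\nu$ to be a unit. This excludes at most one value of $\bar u^2$. Since $q>3$, there are at least two values.
\end{proof}

Suppose that $P$ is separable and that its root valuations $\mu_1\le\dots\le\mu_n$ are integers. We then say that $P$ has \emph{slopes} $\mu$. Put $\vartheta_j=e_j\vartheta/\varpi^j$, and let $P_j$ be its characteristic polynomial on $e_jK$. This polynomial is monic and integral, with unit constant term. Its degree $n_j$ is the multiplicity of $j$ in $\mu$. Define the order
\[R_P=\prod_j\cO[\vartheta_j]\subset\cO_K.\]
Let $Z_\mu$ be the set of $P\in Z$ with slopes $\mu$.

\begin{proposition}\label{prop:newton}
There is a tuple $\mu$ of integers such that $Z_\mu$ is not empty and $R_P\subset\fo(D_P)$ for all $P\in Z_\mu$.
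\end{proposition}
\begin{proof}
Fix $0<\delta<1/n$. Root valuations have denominator at most $n$, so none lies in an interval $(j,j+\delta]$. Let $\|\cdot\|_j$ be the multiplicative Gauss norm on $F(T)$ with $\|T\|_j=q^{-j-\delta}$. On the circle $\val T=j+\delta$ we have the Laurent expansion
\begin{equation}\label{eq:laurent}
\phi_a=\sum_{k\ge0}\Tr(e_{>j}a\vartheta^k)\,T^{-k}-\sum_{k\ge1}\Tr(e_{\le j}a\vartheta^{-k})\,T^k ,
\end{equation}
and $\|\phi_a\|_j$ is the largest norm of a term. The sequence $(\|P\|_0,\|P\|_1,\dots)$ depends only on the root valuations of $P$, so it takes finitely many values. Let $P\in Z$ be any polynomial for which it is lexicographically largest. We claim that for all $j\ge0$,
\begin{equation}\label{eq:bounded}
\|\phi_a\|_j\le1\qquad(a\in\supp D_P).
\end{equation}

Assume this for all $i<j$, and suppose that $\|\phi_a\|_j>1$ for some $a\in\supp D_P$. The constant terms in \eqref{eq:laurent} show that $e_{>i}\in\fo(D_P)$ for $i<j$. For these $i$, the function $\phi_{e_{\le i}a}$ is the power series part of the $i$-th expansion, so $\|\phi_{e_{\le i}a}\|_j\le\|\phi_a\|_i\le1$. Hence rescaling $a$ as in Lemma~\ref{lem:rescale} preserves the inequality $\|\phi_a\|_j>1$. After this rescaling, make a move with $\bar c=1$. Then $\|1+c\phi_a\|_i=1$ for $i<j$, because the constant term is a unit, while $\|1+c\phi_a\|_j>1$. By \eqref{eq:move}, $P^*\in Z$ has a larger sequence than $P$. This contradiction proves \eqref{eq:bounded}.

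Since $0<k\delta<1$ for $1\le k\le n$, \eqref{eq:laurent} and \eqref{eq:bounded} show that $\fo(D_P)$ contains
\[e_{>j}\,\vartheta/\varpi^{j+1}\qquad\text{and}\qquad e_{\le j}\,(\varpi^j/\vartheta)^k\quad(1\le k\le n).\]
The first element is integral by Lemma~\ref{lem:unc}(a). So no root has valuation in $(j,j+1)$, and $P$ has integer slopes $\mu$. From the second element subtract $\varpi^k$ times the corresponding one for $j-1$. This gives $\vartheta_j^{-k}\in\fo(D_P)$ for $1\le k\le n$, and these elements span $\cO[\vartheta_j]$. Every member of $Z_\mu$ has the same maximal sequence, so the argument applies to all of them.
\end{proof}

\section{Reaching a maximal order}

Fix $\mu$ as in Proposition~\ref{prop:newton}. For $P$ with slopes $\mu$ we have
\begin{equation}\label{eq:Pj}
P(\varpi^jT)=\varpi^{\sum_i\min(\mu_i,j)}\,P_j(T)\,U_j(T),
\end{equation}
where $U_j\in\cO[T]$ reduces to a nonzero monomial. By partial fractions,
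\begin{equation}\label{eq:gj}
\phi_{e_ja}(\varpi^jT)=\frac{Tg_j(T)}{P_j(T)},\qquad\deg g_j<n_j,\qquad g_j(\vartheta_j)=e_ja\,P_j'(\vartheta_j).
\end{equation}
Recall that $\cO[\vartheta_j]^\vee=P_j'(\vartheta_j)^{-1}\cO[\vartheta_j]$.

Now let $P\in Z_\mu$ and $a\in\supp D_P$. Then $a\in R_P^\vee$, so all $g_j$ are integral. Modulo $\varpi$, the function $\phi_{e_ia}(\varpi^jT)$ reduces to $0$ if $i<j$ and to the constant $\overline{\Tr(e_ia)}$ if $i>j$. Hence $\phi_a(\varpi^jT)$ reduces to
\[\rho_j=T\bar g_j/\bar P_j+\overline{\Tr(e_{>j}a)}\ \in\Fq(T).\]
Its values at $0$ and $\infty$ are $\overline{\Tr(e_{>j}a)}$ and $\overline{\Tr(e_{>j-1}a)}$.

Consider a move with $P^*$ separable for which all the numbers $1+c\Tr(e_{>j}a)$ are units. Then $\bar P_j(1+\bar c\rho_j)$ is a polynomial of degree $n_j$ with nonzero constant term. By \eqref{eq:move} and \eqref{eq:Pj}, $P^*$ has exactly $n_j$ roots of valuation $j$. Thus
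\begin{equation}\label{eq:effect}
P^*\in Z_\mu,\qquad\bar P_j^*\in\Fq^\times\cdot\bar P_j(1+\bar c\rho_j),\qquad\rho_j^*=\rho_j/(1+\bar c\rho_j).
\end{equation}

\begin{proposition}\label{prop:maximal}
There is $P\in Z_\mu$ with $R_P=\cO_K$.
\end{proposition}
\begin{proof}
\emph{Step 1: removing common factors.} Choose $P\in Z_\mu$ and $a\in\supp D_P$ with $\sum_j\deg\rho_j$ maximal. Here the degree of a rational function is its number of poles, counted with multiplicity. We claim that $\bar g_j$ and $\bar P_j$ are coprime for every $j$.

Suppose that an irreducible $\pi$ divides both. If $\rho_j$ has a pole at $\pi$, rescale $a$ by Lemma~\ref{lem:rescale} so that all $1+\Tr(e_{>i}a)$ are units, and make a move with $\bar c=1$. This changes each $\rho_i$ by a fractional linear transformation, so the degrees are preserved. By \eqref{eq:effect}, $\rho_j^*$ has no pole at $\pi$. But $\pi$ still divides $\bar P_j^*$, which is a linear combination of $\bar P_j$ and $T\bar g_j$. So in any case we reach a maximizing pair for which $\pi$ divides $\bar P_j$ and is not a pole of $\rho_j$.

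Let $e\in R_P$ be the idempotent of the local factor of $\cO[\vartheta_j]$ at $\pi$. The slice of $D_P$ through $a$ along $eK$ is nonzero and reciprocal, by Lemma~\ref{lem:unc}(b). Apply Lemma~\ref{lem:unc}(a) to this slice and the nonintegral element $e/\varpi$. We obtain $a'\in\supp D_P$ with $(1-e)a'=(1-e)a$ and $\Tr(ea')\notin\varpi\cO$.

The reductions of $\phi_{ea}(\varpi^jT)$ and $\phi_{ea'}(\varpi^jT)$ have no poles outside $\pi$, and the other local factors contribute no pole at $\pi$. The second reduction vanishes at $0$ and has the nonzero value $\overline{\Tr(ea')}$ at $\infty$, so it does have a pole. Thus, on replacing $a$ by $a'$, the function $\rho_j$ gains a pole and keeps its old ones, while the other $\rho_i$ change by constants. This contradicts maximality.

\emph{Step 2: a small move.} Keep the pair of Step 1, and make a move with $c\equiv\varpi\pmod{\varpi^2}$. By \eqref{eq:effect}, $P^*\in Z_\mu$ and $\bar P_j^*=\bar P_j$. Let $\fm$ be a maximal ideal of $\cO[T]$ containing $P_j$. The polynomials $U_j,U_j^*$ are units in $\cO[T]_\fm$, and $\phi_a(\varpi^jT)-Tg_j/P_j$ belongs to this local ring. So, up to a unit there, $P_j^*$ equals
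\[P_j\,\bigl(1+c\,\phi_a(\varpi^jT)\bigr)\equiv P_j+\varpi\,Tg_j\pmod{\fm^2}.\]
Here $Tg_j\notin\fm$ by Step 1, and $\varpi\notin\fm^2$. Rescaling $a$ on the idempotent of $R_P$ belonging to $(j,\fm)$ multiplies $g_j\bmod\fm$ by $\bar u^2$, and does not affect the residues at the other pairs $(j,\fm)$. At most one value of $\bar u^2$ puts the right side in $\fm^2$. So, by rescaling before the move, we can arrange $P_j^*\notin\fm^2$ for all pairs $(j,\fm)$ at once. Then every $\cO[T]/(P_j^*)$ is regular, and $R_{P^*}$ is a maximal order.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}

For each tuple $\mu$ of nonnegative integers with sum $m$, fix, independently of $D$, a polynomial $P^\mu$ with slopes $\mu$ such that every nonconstant $\bar P^\mu_j$ is irreducible. For a polynomial of this kind, $K$ is a product of unramified fields and $R_P=\cO_K=\cO_K^\vee$.

Return to $D\ne0$ and the tuple $\mu$ of Proposition~\ref{prop:newton}. Let $P\in Z_\mu$ have $R_P=\cO_K$. Let $P^\dagger$ be a separable polynomial with slopes $\mu$ such that $\bar P_j^\dagger$ is prime to $\bar P_j$ for all $j$. We claim that $P^\dagger\in Z_\mu$. Indeed,
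\[\phi=\frac{P(0)}{P^\dagger(0)}\cdot\frac{P^\dagger}{P}-1\]
lies in $\cX$, say $\phi=\phi_a$. Multiply $\phi(\varpi^jT)$ by $P_j$ and evaluate at $\vartheta_j$. By \eqref{eq:gj} the result is $\vartheta_jg_j(\vartheta_j)$, and by \eqref{eq:Pj} it is a unit. So $a$ generates $\cO_K^\vee$, and $D(\phi)\ne0$ by Proposition~\ref{prop:newton} and Lemma~\ref{lem:unc}(c). The move with $c=1$ has $P^*=P^\dagger$, which proves the claim.

Since $q>3$, there are at least three monic irreducible polynomials other than $T$ in each positive degree over $\Fq$. Take $P$ from Proposition~\ref{prop:maximal}. Choose $P^\dagger$ so that each nonconstant $\bar P_j^\dagger$ is irreducible and differs from $\bar P_j$ and $\bar P_j^\mu$. Applying the claim twice gives first $P^\dagger\in Z_\mu$ and then $P^\mu\in Z_\mu$.

By Lemma~\ref{lem:unc}(c), $D_{P^\mu}(1)\ne0$, and the character $\eta$ attached to $P^\mu$ is trivial on units. The field factors are unramified and $q$ is odd, so the latter means that all $\mu_i$ are even. Thus $\mu\in\cP$. We have shown that the linear map
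\[\cV\to\C^{\cP},\qquad D\mapsto\bigl(D_{P^\mu}(1)\bigr)_{\mu\in\cP},\]
is injective. \qed

\appendix
\chapter{The spherical coefficient on triangular matrices}\label{app}

This appendix proves the two evaluations of $\cW$ used in \S\ref{sec:split}. It depends only on Chapter~\ref{ch:notation}.

Let $B_n^\square$ be the group of upper triangular matrices whose diagonal entries are nonzero squares. By \ref{C2} and \ref{C3}, $s$ is a homomorphism on $B_n^\square$. The element $s(\diag(1,\dots,y^2,\dots,1))$ is the square of either lift of $\diag(1,\dots,y,\dots,1)$. Hence, for diagonal $d\in B_n^\square$, conjugation by a monomial matrix $k$ carries $s(d)$ to $s(kdk^{-1})$. With \ref{S} this gives, for nonzero squares $\alpha_i\in\cO$ in any order,
\begin{equation}\label{eq:Wdiag}
\cW(\diag(\alpha_1,\dots,\alpha_n))=\prod_{i<j}q^{\min(\val\alpha_i,\val\alpha_j)/2}.
\end{equation}

Next let $Y\in B_l^\square$ be integral, let $\alpha\in\cO$ be a nonzero square, and let $d$ be a possibly empty diagonal matrix of integral squares dividing $\alpha$. Then
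\begin{equation}\label{eq:scale}
\cW(\diag(d,\alpha Y))=\cW(\diag(d,\alpha I_l))\,\cW(Y).
\end{equation}
Indeed, $s(\diag(d,\alpha I_l))$ commutes with $1\oplus\tGL_l(F)$, since up to sign it is the square of an element whose image centralizes that block. The Cartan decomposition of $s(Y)$ therefore reduces \eqref{eq:scale} to \ref{S} and \eqref{eq:Wdiag}.

\section{Contraction}

\begin{lemma}\label{lem:contract}
For an integral matrix in $B_n^\square$ of the shape shown on the left,
\[\cW\begin{pmatrix}Y&b'&b\\0&\alpha&1\\0&0&\tau\end{pmatrix}=\cW\begin{pmatrix}Y&b'-\alpha b\\0&\alpha\tau\end{pmatrix}.\]
\end{lemma}
\begin{proof}
Put $l(x)=\sm{1&0\\x&1}$ and $\omega=\sm{0&1\\-1&0}$, so that $\sm{1&1\\0&1}=l(1)\,\omega\,l(1)$. Since $\cO$ is $2$-divisible, $\kappa(l(x))$ is the lift of \ref{C2} for $x\in\cO$. Moving the two factors $l(1)$ outwards gives
\[s\sm{\alpha&1\\0&\tau}=s\sm{1&0\\0&\tau}\,\kappa(l(1)\,\omega\,l(1))\,s\sm{\alpha&0\\0&1}=\kappa(l(\tau)\omega)\,s\sm{\alpha\tau&0\\0&1}\,\kappa(l(\alpha)).\]
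Insert this in the lower right block. The factor $1\oplus\kappa(l(\tau)\omega)$ can be moved to the far left: it commutes with $s(Y)\oplus1$ because $\det Y$ is a square, and it normalizes the lift of the unipotent radical. So the left side of the lemma equals
\[\cW\begin{pmatrix}Y&b'-\alpha b&b\\0&\alpha\tau&0\\0&0&1\end{pmatrix}.\]
Clear $b$ by an element of $N_n(\cO)$, and apply Lemma~\ref{lem:B}(b).
\end{proof}

\section{The constant term}

\begin{lemma}\label{lem:constant}
If $S\in B_n^\square$ is diagonal and integral, then $\int_{\fn_n(F)}\cW(S+X)\,dX=1$.
\end{lemma}
\begin{proof}
We integrate one column at a time. It suffices to show that, for $Y\in B_r^\square$ and a nonzero square $\tau\in\cO$,
\begin{equation}\label{eq:column}
\int_{\cO^r}\cW\begin{pmatrix}Y&b\\0&\tau\end{pmatrix}db=\cW(Y).
\end{equation}

\emph{Step 1: reduction to diagonal $Y$.} The left side is the value at $s(Y)$ of
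\[f(\tilde Y)=\int_{\cO^r}\cB\Bigl(s\sm{I&b/\tau\\0&1}\,(\tilde Y\oplus1)\,(1\oplus s(\tau))\Bigr)\,db .\]
By \ref{C1} and \ref{C2}, $f$ is a genuine function on $\tGL_r(F)$, left and right invariant under $\kappa(\GL_r(\cO))$. It is supported over integral matrices with determinant of even valuation. If $\sum\lambda_i$ is even, conjugating $s(\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_r}))$ by a nonsquare unit in position $i$ multiplies it by $(-1)^{\lambda_i}$, by \ref{C3}. So $f$, like $\cB$, is supported on even types. Hence $f=\cB$ follows once \eqref{eq:column} is known for $Y=\diag(\alpha_1,\dots,\alpha_r)$, with integral squares $\alpha_1\mid\alpha_2\mid\dots\mid\alpha_r$.

\emph{Step 2: the induction.} We use induction on $r$ and, for fixed $r$, on $\val\tau$. For $r=0$ both sides are $1$. If $\tau$ is a unit, we can clear $b$, and the integrand is constantly $\cW(Y)$. If $\alpha_1$ is a unit, we clear $b_1$ and reduce to $r-1$ by \eqref{eq:scale}. So assume that $\varpi^2$ divides $\tau$ and $Y$. There are three kinds of $b$.

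If $b\in\varpi\cO^r\smallsetminus\varpi^2\cO^r$, the smallest Smith exponent is $1$, and the integrand vanishes.

By \eqref{eq:scale} and induction, the set $\varpi^2\cO^r$ contributes
\[q^{-2r}\,q^{\binom{r+1}2}\,\cW(\varpi^{-2}Y)=q^{-r}\,\cW(Y).\]

Finally let $b$ be primitive, and let $b_j$ be its first unit coordinate. Conjugate by a monomial matrix in $\GL_r(\cO)$ to move this coordinate to the last place and make it $1$. Apply Lemma~\ref{lem:contract}. For $i<j$ the resulting entry $-\alpha_jb_i$ is divisible by $\alpha_i$, so it can be cleared. By \eqref{eq:scale} the integrand becomes
\[\cW\bigl(\diag(\alpha_1,\dots,\alpha_{j-1},\alpha_jI_{r-j+1})\bigr)\ \cW\begin{pmatrix}Y'&-(b_i)_{i>j}\\0&\tau\end{pmatrix},\qquad Y'=\diag(\alpha_i/\alpha_j)_{i>j}.\]
The coordinates $b_i$ with $i>j$ range over all of $\cO$. By induction the second factor has average $\cW(Y')$, and by \eqref{eq:Wdiag} the product then has average $\cW(Y)$. So the primitive vectors contribute $(1-q^{-r})\cW(Y)$. Adding the contributions proves \eqref{eq:column}.
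\end{proof}

\backmatter

\begin{thebibliography}{99}
\bibitem{BLS} W.~Banks, J.~Levy and M.~Sepanski, \emph{Block-compatible metaplectic cocycles}, J. Reine Angew. Math. 507 (1999), 131--163.
\bibitem{BP} R.~Beuzart-Plessis, \emph{A new proof of Jacquet--Rallis's fundamental lemma}, Duke Math. J. 170 (2021); arXiv:1901.02653.
\bibitem{GGP} W.~T.~Gan, B.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.
\bibitem{GP} B.~Gross and D.~Prasad, \emph{On the decomposition of a representation of $\SO_n$ when restricted to $\SO_{n-1}$}, Canad. J. Math. 44 (1992), 974--1002.
\bibitem{Jac} H.~Jacquet, \emph{Kloosterman identities over a quadratic extension}, Ann. of Math. 160 (2004), 755--779.
\bibitem{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
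\bibitem{JR} H.~Jacquet and S.~Rallis, \emph{On the Gross--Prasad conjecture for unitary groups}, in: On certain $L$-functions, Clay Math. Proc. 13 (2011), 205--264.
\bibitem{KM} E.~Kaplan and J.~M\"ollers (Frahm), \emph{A Godement--Jacquet type integral and the metaplectic Shalika model}, Amer. J. Math. 141 (2019); arXiv:1603.01671.
\bibitem{KP} D.~Kazhdan and S.~J.~Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984), 35--142.
\bibitem{LZ} C.~Li and W.~Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, arXiv:1908.01701.
\bibitem{MW} Z.~Mao and C.~Wan, \emph{A relative trace formula for the orthogonal Gan--Gross--Prasad model and the proof of its fundamental lemma}, arXiv:2611.12724.
\bibitem{Sat} I.~Satake, \emph{Theory of spherical functions on reductive algebraic groups over $p$-adic fields}, Publ. Math. IH\'ES 18 (1963), 5--69.
\bibitem{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.
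\bibitem{Yun} Z.~Yun, \emph{The fundamental lemma of Jacquet and Rallis}, with an appendix by J.~Gordon, Duke Math. J. 156 (2011), 167--227.
\bibitem{Zhang} W.~Zhang, \emph{Fourier transform and the global Gan--Gross--Prasad conjecture for unitary groups}, Ann. of Math. 180 (2014), 971--1049.
\end{thebibliography}

\end{document}
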